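# Nonanalytic medium modification of singly heavy baryons: a low-energy theorem beyond the mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading nonanalytic terms in the masses of singly heavy baryons in symmetric, weakly asymmetric, and strange matter. The derivation is carried out in Landau Fermi-liquid theory and involves no expansion in the density or in the interaction strength. The mean-field mass formula, which is linear in the asymmetry $\delta$, acquires a term $\delta^2\ln|\delta|$. All members of an isospin multiplet but one acquire a charge-exchange width proportional to $\delta^2$. A Ward identity expresses both coefficients through the linear mass splitting, the symmetry energy, and the effective mass of the baryon. It gives an equality for the antitriplet when the heavy-quark spin is conserved, and a lower bound for the sextet. We also obtain a $T^2\ln T$ mass shift and a $\delta\ln|\delta|$ splitting of the effective masses. We evaluate the coefficients with input from the pion mean-field approach and correct its tabulated isospin splittings.

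## I. Introduction

A heavy baryon in nuclear matter is a distinguishable probe of the response of light quarks to the medium [1]. Its mass has been calculated in the quark-meson coupling model [2], with QCD sum rules [3], in quark and Skyrme models [4], and from interactions constrained by lattice QCD [5]. Ghim, Kim, Yakhshiev, and Yang [6] treated the whole antitriplet and sextet in a pion mean-field approach, with density functionals fitted to nuclear matter [7]. Their masses are real and linear in $\delta=(N-Z)/A$, as in Lane's potential [8]. Apart from the hyperfine term, their shifts are the same for charm and bottom.

A mean field omits the gapless particle-hole excitations of the medium. Several effects of these excitations are known. Kaiser found a term $\delta^4\ln|\delta|$ in the nuclear equation of state at second order in the interaction [9]. For static heavy hadrons, isospin exchange produces a Kondo effect [10]. For a mobile impurity without internal structure, the second-order self-energy and its singularities are known explicitly [11]. Bruun et al. [12] fixed the damping of such an impurity at strong coupling by relating its scattering amplitude to a thermodynamic derivative. We borrow this last idea and apply it to isospin exchange in an interacting medium. The outcome resembles the Korringa-Shiba relations for static spins in metals [13], but recoil changes the powers.

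For a baryon at rest with isospin $(t,t_3)$ in cold matter, we will show that

$$
M^*=M_0-4S\kappa\,t_3\,\delta+L\,[t(t+1)-t_3^2]\,\delta^2\ln|\delta|+O(\delta^2),
\tag{1}
$$

$$
\Gamma=\pi L\,(t+t_3)(t-t_3+1)\,\delta^2+O(|\delta|^{5/2}),
\tag{2}
$$

$$
L\ \ge\ \frac{4MS^2}{k_F^2}\,\kappa^2(1-\kappa)^2 .
\tag{3}
$$

Here $S$ is the symmetry energy, $k_F$ the Fermi momentum, and $M$ the effective mass of the baryon. The linear term defines $\kappa$. Equation (2) is written for $(1-\kappa)\delta>0$; otherwise $t_3\to-t_3$. For the antitriplet with conserved heavy-quark spin, Eq. (3) is an equality.

The first two terms of Eq. (1) are the mass formula of Ref. [6]. They thus determine the leading correction to that formula, which appears two orders earlier in $\delta$ than the logarithm of Ref. [9]. To our knowledge, Eqs. (1)–(3) are new.

Section II states the assumptions and derives the Ward identity. In Section III we calculate the pole of the baryon propagator. Section IV contains the consequences, the numerical estimates, and their limitations, and Section V gives a summary. Appendix A checks the result by an explicit second-order calculation.

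## II. General formalism

We consider one heavy baryon in homogeneous, spin-unpolarized matter. With $\mu_{n,p}=\mu\pm h/2$, the grand-canonical Hamiltonian is $H-\mu A+hI_3$, where $I_3$ includes the isospin of the baryon. The energy per nucleon contains the term $S\delta^2$, so that $h=4S\delta+o(\delta^2)$.

We make three assumptions.

1. Isospin and parity are conserved, and the forces have a finite range.
2. The medium is a normal Fermi liquid. As usual in Landau's theory [14], vertex functions are regular except for the singularities generated by quasiparticle intermediate states.
3. At $h=T=0$ the multiplet has a real pole with nonzero residue at $M_0+e_p$, where $e_p=p^2/2M$. All states with the same heavy flavor and nearby energy consist of this baryon, with small momentum, and excitations of the medium.

The third assumption omits conversion into other multiplets, as in Ref. [6]. For spin 3/2 it also requires a common $M$ for all helicities, and our results then refer to the spin average.

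The linear response of the mass to the chemical potentials defines two dimensionless numbers, $\zeta$ and $\kappa$:

$$
dM^*=\zeta\,d\mu-\kappa\,t_3\,h .
\tag{4}
$$

Consider the reaction $B(t_3)+n\to B(t_3-1)+p$, with both nucleons on their Fermi surfaces. Before recoil is subtracted, it releases the energy

$$
\omega_0=M^*(t_3)-M^*(t_3-1)+\mu_n-\mu_p=(1-\kappa)h
\tag{5}
$$

to first order in $h$.

We expand in the small energy $\epsilon=\max(|h|,T,e_p)$ at fixed density and fixed $M$. A transfer of energy $\omega\sim\epsilon$ to the baryon is accompanied by a momentum transfer $q\sim(M\epsilon)^{1/2}$. Both $q/k_F$ and $\omega/v_Fq$ therefore vanish like $\epsilon^{1/2}$, where $v_F=k_F/m^*$ is the nucleon Fermi velocity. Recoil thus selects the static forward limit of the baryon-nucleon amplitude.

Isospin symmetry restricts this amplitude to the form

$$
\mathcal A=\mathcal A_0+\mathcal A_1\,\boldsymbol t\cdot\boldsymbol\tau .
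\tag{6}
$$

The $\mathcal A_i$ include the quasiparticle residues. They are matrices in the two spins and may depend on the direction $\hat{\boldsymbol k}$ of the nucleon momentum. We write $\langle\cdots\rangle$ for the normalized spin trace averaged over $\hat{\boldsymbol k}$, and $\nu=m^*k_F/\pi^2$ for the density of states of one nucleon species.

We now relate $\mathcal A$ to Eq. (4). Let $f$ be the Landau interaction between nucleons and $f_B$ that between the baryon and a nucleon. In the products below, sums over the states on the Fermi surface are implied. The particle-hole Bethe-Salpeter equation [14] reads

$$
\mathcal A=f_B+\mathcal A\,\Pi f,\qquad
\Pi=-\nu\left[1-\frac{\omega}{\omega-v_F\hat{\boldsymbol k}\cdot\boldsymbol q-u+i0}\right].
\tag{7}
$$

Here $u=0$ for neutral pairs and $u=\pm v_F(k_n-k_p)=O(h)$ for charged ones. The angular average of the second term in brackets with any smooth function is $O(\omega/v_Fq)$. Hence

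$$
\mathcal A=f_B(1+\nu f)^{-1}+O(\epsilon^{1/2}).
\tag{8}
$$

A change $d\hat\mu$ of the chemical potentials changes the occupations by $dn=\nu(d\hat\mu-f\,dn)$. It changes the mass by $f_B\,dn$, so that

$$
dM^*=f_B(1+\nu f)^{-1}\nu\,d\hat\mu=\mathcal A\,\nu\,d\hat\mu .
\tag{9}
$$

Inserting $d\hat\mu=d\mu-h\tau_3/2$ and comparing with Eq. (4), we obtain the Ward identities

$$
\nu\langle\mathcal A_0\rangle=\frac{\zeta}{2},\qquad
\nu\langle\mathcal A_1\rangle=\kappa .
\tag{10}
$$

Transition rates involve the quantities $w_i=\nu^2\langle\mathcal A_i^\dagger\mathcal A_i\rangle$. The Cauchy-Schwarz inequality gives

$$
w_0\ge\frac{\zeta^2}{4},\qquad w_1\ge\kappa^2 .
\tag{11}
$$

In the antitriplet the light degrees of freedom have spin zero. If the heavy-quark spin is conserved, $\mathcal A_i$ acts on the nucleon spin alone. Rotational invariance then allows only $1$ and $\boldsymbol\sigma\cdot\hat{\boldsymbol k}$, and parity excludes the latter. Both relations in Eq. (11) become equalities. An amplitude involving the heavy-quark spin is traceless, so it corrects these equalities only at second order.

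## III. Singly heavy baryons in baryonic matter

We first calculate the spectral density $\varrho=-\mathrm{Im}\,\Sigma/\pi$ of the self-energy, normalized with the residue of the pole. We begin with intermediate states that contain one particle-hole pair.

There are three channels $c$. Each has a squared amplitude $W_c/\nu^2$, summed over nucleon species, and an energy release $x_c$. Equation (6) gives

$$
\begin{array}{lll}
t_3\to t_3: & W_c=2(w_0+t_3^2w_1), & x_c=0,\\[2pt]
t_3\to t_3\mp1: & W_c=(t\pm t_3)(t\mp t_3+1)\,w_1, & x_c=\pm\omega_0 .
\end{array}
\tag{12}
$$

With $W=w_0+t(t+1)w_1$, the moments of these weights are

$$
\sum_cW_c=2W,\qquad
\sum_cW_cx_c=2w_1t_3\omega_0,\qquad
\sum_cW_cx_c^2=2w_1[t(t+1)-t_3^2]\,\omega_0^2 .
\tag{13}
$$

Let $\xi$ and $\xi'$ be the energies of the initial and final nucleon, each measured from its own chemical potential. For $\boldsymbol k'=\boldsymbol k+\boldsymbol q$ we have $d\cos\theta=k'dk'/kq$, and near the Fermi surface $k\,dk=m^*d\xi$. For $\epsilon/v_F\ll q\ll k_F$, the density of pair states is therefore

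$$
2\int\!\frac{d^3k}{(2\pi)^3}\,n(\xi)[1-n(\xi')]\,\delta(\omega+\xi-\xi')
=\frac{m^{*2}}{2\pi^2q}\,\phi(\omega),\qquad
\phi(\omega)=\frac{\omega}{1-e^{-\omega/T}} .
\tag{14}
$$

We measure the energy $z$ from that of the initial baryon at rest and integrate over the final baryon momentum $\boldsymbol p'$:

$$
\varrho(z)=\sum_c\frac{W_c}{\nu^2}\,\frac{m^{*2}}{2\pi^2}
\int\!\frac{d^3p'}{(2\pi)^3}\,
\frac{\phi(z+x_c-e_{p'})}{|\boldsymbol p-\boldsymbol p'|}.
\tag{15}
$$

The angular average of $1/|\boldsymbol p-\boldsymbol p'|$ is $1/\max(p,p')$. The nucleon effective mass cancels, and we find

$$
\varrho(z)=\frac{M}{4k_F^2}\sum_cW_c\,R(z+x_c),\qquad
R(E)=\int_0^\infty\! de\,\min\!\Big(1,\sqrt{e/e_p}\Big)\,\phi(E-e).
\tag{16}
$$

This is of order $\epsilon^2$. We now show that all other contributions are of higher order, using the phase-space counting of Fermi-liquid theory [14,15]. In the counting, logarithms that multiply higher powers are not displayed.

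*Corrections to the amplitude.* By Eq. (8), the deviation from the static forward limit changes $\varrho$ by at most $O(\epsilon^{5/2})$.

*Very small momenta.* Equations (8) and (14) fail for $q\lesssim\epsilon/v_F$. This region also contains zero sound and the isobaric analog mode. There the response function is $\nu$ times a function of the ratios $\omega:v_Fq:h$. The region contributes in proportion to its volume in $\boldsymbol q$, which is $O(\epsilon^3)$.

*Several soft pairs.* A pair with $q\sim\epsilon^{1/2}$ has the measure $d\xi\,d\xi'\,q\,dq\sim\epsilon^3$. A tree amplitude for $n$ such pairs has at most $n-1$ propagators, each at most of order $1/\epsilon$. With the energy delta function, the contribution is of order

$$
\epsilon^{3n}\,\epsilon^{-2(n-1)}\,\epsilon^{-1}=\epsilon^{n+1}.
$$

An internal line that goes on shell describes a sequential process. It only gives the final quasiparticle in Eq. (15) its width of order $\epsilon^2$.

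*Pairs with large momenta.* These must form clusters of $l\ge2$ pairs with small total momentum, since the recoil energy is limited to $O(\epsilon)$. A cluster has $2l$ energy integrations and a factor $d^3q$, giving $\epsilon^{2l+3/2}$. If it is reached through a nearly on-shell nucleon, it belongs to the incoherent part of the nucleon spectral function. That part has the relative weight $\int d\xi\,|\mathrm{Im}\,\Sigma_N|/\xi^2=O(\epsilon)$. In either case the cluster is suppressed by at least one power of $\epsilon$ relative to a single pair.

*Virtual soft pairs.* Each adds the measure $\epsilon^3$ and two baryon propagators, which is a relative correction of order $\epsilon$. For a static baryon the measure would be $\epsilon^2$, and these loops would produce the Kondo logarithms of Ref. [10]. Recoil removes them, as it does other infrared singularities of an impurity in three dimensions [16].

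Equation (16) is thus the complete spectral density at order $\epsilon^2$.

The real part follows from the dispersion relation $\Sigma(z)=\int dz'\,\varrho(z')/(z-z'+i0)$. We write

$$
\phi(\omega)=\omega\,\theta(\omega)+\frac{|\omega|}{e^{|\omega|/T}-1},
$$

where the second term integrates to $\pi^2T^2/3$. Up to exponentially small terms, $R(E)$ vanishes for $E\ll-\epsilon$. For $E\gg\epsilon$ it equals

$$
R_\infty(E)=\frac{E^2}{2}-\frac{Ee_p}{3}+\frac{e_p^2}{10}+\frac{\pi^2T^2}{3}.
\tag{17}
$$

Let $\Lambda$ be a fixed small energy and let $y=O(\epsilon)$. The range $|E|\lesssim\epsilon$ contributes $O(\epsilon^2)$ to the dispersion integral, because $R$ is homogeneous of degree two in $(E,e_p,T)$. In the remaining range we use the fact that $[R_\infty(E)-R_\infty(y)]/(E-y)$ is a polynomial. This yields

$$
\mathrm P\!\int^\Lambda\!\frac{R(E)\,dE}{y-E}
=R_\infty(y)\ln\frac{\epsilon}{\Lambda}-\frac{\Lambda^2}{4}
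-\Lambda\Big(\frac y2-\frac{e_p}{3}\Big)+O(\epsilon^2).
\tag{18}
$$

The higher-order parts of $\varrho$ cannot change the logarithm. They have degree $a\ge5/2$. For $E\gg\epsilon$, their terms of order $\epsilon^j$ enter the dispersion integral as $\epsilon^j\int dE\,E^{a-j-1}$, which converges at small $E$ for $j\le2$. Like the states above $\Lambda$, they contribute only a polynomial through this order. All constant and linear terms are already contained in $M_0$, $M$, $\kappa$, and the residue.

On shell we have $z=e_p$, and

$$
R_\infty(e_p+x)=\frac{x^2}{2}+\frac23\,xe_p+\frac4{15}\,e_p^2+\frac{\pi^2T^2}{3}.
$$

Summing over the channels with Eq. (13), we arrive at the pole $E^*-i\Gamma/2$:

$$
E^*=M_0+e_p-\kappa t_3h+\frac{M}{4k_F^2}\,\mathcal P\,\ln\frac{\epsilon}{\Lambda}+O(\epsilon^2),
\tag{19}
$$

$$
\mathcal P=w_1\Big\{[t(t+1)-t_3^2]\,\omega_0^2+\frac43\,t_3\,\omega_0e_p\Big\}
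+W\Big(\frac{8}{15}\,e_p^2+\frac{2\pi^2}{3}\,T^2\Big),
\tag{20}
$$

$$
\Gamma=\frac{\pi M}{2k_F^2}\sum_cW_c\,R(e_p+x_c)+O(\epsilon^{5/2}).
\tag{21}
$$

A change of $\Lambda$ affects only the $O(\epsilon^2)$ term. So does holding the density fixed instead of $\mu$. At $p=T=0$ we have $R(E)=\theta(E)E^2/2$. Equations (19)–(21) then reduce to Eqs. (1) and (2) with

$$
L=\frac{4MS^2}{k_F^2}\,w_1(1-\kappa)^2 ,
\tag{22}
$$

and Eq. (11) gives Eq. (3). The Landau parameters of the medium do not appear separately.

We finally include hyperons. Let the multiplet $i$ of the medium have isospin $I_i$, Fermi momentum $k_i$, density of states $\nu_i$, and amplitude $\mathcal A_0^i+2\mathcal A_1^i\,\boldsymbol t\cdot\boldsymbol I_i$. Transitions between multiplets with different $k_i$ require a finite recoil energy and drop out. We define $g_i=\frac23I_i(I_i+1)(2I_i+1)$, which is the sum of the squared matrix elements of $I_{i+}$. Equation (9) gives $\kappa=\sum_ig_i\nu_i\langle\mathcal A_1^i\rangle$, while the rates from different Fermi seas add. In the isovector terms we must therefore replace

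$$
\frac{w_1}{k_F^2}\ \longrightarrow\
\sum_i\frac{g_i\nu_i^2\langle\mathcal A_1^{i\dagger}\mathcal A_1^i\rangle}{k_i^2}
\ \ge\ \frac{\kappa^2}{\sum_ig_ik_i^2},
\tag{23}
$$

where we have again used the Cauchy-Schwarz inequality.

Since $g_\Lambda=0$, the isovector terms of Eqs. (19)–(21) keep their form in matter made of nucleons and $\Lambda$ hyperons. For the antitriplet in such matter, the isoscalar factor $w_0/k_F^2$ becomes $\zeta_N^2/4k_N^2+\zeta_\Lambda^2/2k_\Lambda^2$, with $\zeta_i=\partial M_0/\partial\mu_i$.

## IV. Results and discussions

We begin with the consequences that need no model input. Unless $\kappa=0$ or $1$, Eq. (3) gives $L>0$. The masses of $\Xi_Q$, $\Xi_Q'$, and $\Sigma_Q$ then have no second derivative at $\delta=0$. For $0<\kappa<1$ in neutron-rich matter, only the heaviest member of each multiplet is stable. The lighter members decay into heavier ones, because turning a neutron into a proton gains more energy than the mass splitting costs.

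For the $\Sigma_Q$ triplet, $L$ can be eliminated. In the charm sector we obtain $\Gamma_{\Sigma_c^0}=0$ and, at leading order, $\Gamma_{\Sigma_c^{++}}=\Gamma_{\Sigma_c^+}\equiv\Gamma$. The masses obey

$$
M^*_{\Sigma_c^{++}}+M^*_{\Sigma_c^0}-2M^*_{\Sigma_c^+}
=\frac{\Gamma}{\pi}\ln\frac1{|\delta|}+O(\delta^2).
\tag{24}
$$

In Ref. [6] this combination receives no medium correction.

The mixed term in Eq. (20) splits the effective masses at $T=0$:

$$
\frac{M}{M_{\rm eff}(t_3)}=1+\frac{4MS}{3k_F^2}\,w_1(1-\kappa)\,t_3\,\delta\ln|\delta|+O(\delta).
\tag{25}
$$

Here the nonanalytic term is the leading one.

In symmetric matter, a baryon at rest has

$$
M^*=M_0+B\,T^2\ln\frac T\Lambda+O(T^2),\qquad
\Gamma\simeq\pi BT^2,\qquad B=\frac{\pi^2MW}{6k_F^2},
\tag{26}
$$

where we have used $R(0)=\pi^2T^2/6$. For $W>0$ the mass always decreases when the matter is first heated. The coefficient obeys $W\ge\zeta^2/4+t(t+1)\kappa^2$, with equality for the antitriplet. This covers the isoscalars $\Lambda_Q$ and $\Omega_Q$ as well. The $T^2$ and $p^4$ damping laws for a structureless impurity are known [11,12]; the terms proportional to $w_0$ in Eq. (20) are their dispersive counterparts.

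We now take $\kappa$ from the pion mean-field approach, identifying its masses with the pole energies at linear order. This identification is a model assumption. In Ref. [6] the coefficients of $t_3$ are

$$
d_3=(m_d-m_u)\Big(\frac38\bar\alpha+\beta\Big),\qquad
d_6=(m_d-m_u)\Big(\frac3{20}\bar\alpha+\beta-\frac3{10}\gamma\Big),
\tag{27}
$$

with $\bar\alpha=\frac23\alpha$ and $\alpha=-\frac23\Sigma_{\pi N}/(m_u+m_d)-\beta$. The medium multiplies $\beta$ and $\gamma$ by a function $f_0$, with $f_0-1=41\,\delta$ at saturation. In terms of $b=(m_d-m_u)\beta$ and $r=(m_d-m_u)\gamma$, the medium-induced changes are

$$
\Delta d_3=\frac34\,b\,(f_0-1),\qquad
\Delta d_6=\frac{9b-3r}{10}\,(f_0-1).
\tag{28}
$$

The symmetry energy of the same model is given by $S\delta=-\frac{9}{20}(b-\frac7{18}r)(f_0-1)$ [7]. The function $f_0$ therefore cancels in $\kappa=-\Delta d/4S\delta$. With $b=-2.41$ MeV and $r=-1.74$ MeV [17], we find at any density

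$$
\kappa_{\bar{\mathbf 3}}=\frac{15b}{2(18b-7r)}=0.579,\qquad
\kappa_{\mathbf 6}=\frac{9b-3r}{18b-7r}=0.528 .
\tag{29}
$$

At saturation, Eq. (28) gives splittings of $74.1\,\delta$ MeV and $67.5\,\delta$ MeV between neighboring charge states. Tables I and II of Ref. [6] contain instead $123.6$ MeV and $87.3$ MeV at $\delta=1$. Those values are reproduced, within rounding, by reversing the sign of $\beta$ in $\alpha$. The reversal turns $3/4$ into $5/4$ and $9b$ into $11b$ in Eq. (28). We attribute the difference to a sign error and follow the defining equations. The correction matters here, since the tabulated splitting would make $L$ about fifty times smaller for the antitriplet.

**Table I.** Coefficients from Eqs. (2), (3), (26), and (29) for $k_F=263$ MeV and $S=32$ MeV. The effective mass $M$ is approximated by the free mass. The widths refer to $t_3>-t$. For the sextet, $L$ and $\Gamma$ are lower limits. The last column omits $\zeta$ and is a lower limit in every row.

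| Baryon | $M$ (MeV) | $L$ (MeV) | $\Gamma/\delta^2$ (MeV) | $B$ (GeV$^{-1}$) |
|---|---|---|---|---|
| $\Xi_c$ | 2469 | 8.7 | 27 | 15 |
| $\Xi_b$ | 5794 | 20.4 | 64 | 35 |
| $\Sigma_c$ | 2454 | 9.0 | 57 | 33 |
| $\Sigma_b$ | 5813 | 21.4 | 134 | 77 |
| $\Xi_c'$ | 2578 | 9.5 | 30 | 13 |
| $\Xi_b'$ | 5935 | 21.8 | 69 | 29 |

Table I lists the resulting coefficients. At $\delta=0.2$, close to the asymmetry of $^{208}$Pb, the leading-order widths are $1.1$ MeV for $\Xi_c^+$ and $2.6$ MeV for $\Xi_b^0$. At equal $\kappa$ the new terms grow in proportion to $M$, so they differ between charm and bottom. This is consistent with heavy-quark flavor symmetry, because the expansion requires $\epsilon\ll2k_F^2/M$. The limits $m_Q\to\infty$ and $\delta\to0$ do not commute.

The instability itself is not confined to small $\delta$. Nucleons with parallel momenta on their Fermi surfaces transfer the momentum $k_n-k_p$. Charge exchange is thus open whenever $\omega_0>(k_n-k_p)^2/2M$. In neutron matter at saturation density, the model gives $\omega_0\simeq54$ MeV for the antitriplet and $60$ MeV for the sextet. The threshold is about $22$ MeV for charm and lower for bottom. Equation (2) does not give the size of the width there.

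The numerical use of these results has several limitations.

- The scale $2k_F^2/M$ is 56 MeV for $\Xi_c$ and 24 MeV for $\Xi_b$, while $\omega_0\simeq11$ MeV at $\delta=0.2$. Corrections may be sizable, especially for bottom.
- The logarithm is not large at such asymmetries, so the undetermined $O(\delta^2)$ term in the mass can compete with it. The leading width has no such unknown constant.
- The energy $\epsilon$ must exceed any pairing gap. Free-space isospin breaking, which we have omitted, lowers $\omega_0$ by about 1.4 MeV for $\Xi_c$ and 3.8 MeV for $\Xi_b$.
- Conversion processes are not included. The channel $\Xi_QN\to\Lambda_Q\Lambda$ lies near threshold, whereas $\Sigma_QN\to\Lambda_QN$ is wide open. The sextet entries describe charge exchange alone.

## V. Summary and outlook

We have determined the leading effect of the gapless excitations of baryonic matter on a singly heavy baryon. Recoil confines low-energy scattering to the static forward limit, where a Ward identity relates the amplitude to the linear mass shifts. This leads to Eqs. (19)–(21), which hold at any density and coupling strength for which the assumptions of Section II apply. They extend the mean-field mass formula by charge-exchange widths and by logarithms in the asymmetry, temperature, and momentum. For the antitriplet with conserved heavy-quark spin, no new interaction parameter enters. For the sextet we have obtained lower bounds and the relation (24).

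The result is a low-energy theorem of Fermi-liquid theory, whose assumptions we have not derived from QCD. It does not determine $M_0$, $\kappa$, or $M$, but any calculation of these quantities can be inserted into it. The same formulas apply to other hadrons that carry isospin and satisfy the third assumption. Including the conversion channels and the discrete spectrum of a finite nucleus remains to be done.

## Appendix A: Explicit calculation at second order

We check Eqs. (1) and (2) for an ideal Fermi gas with the interaction $G\,\boldsymbol t\cdot\boldsymbol\tau\,\delta^3(\boldsymbol x)$ and a fixed momentum cutoff. No expansion in $q$ is made. At first order the mass shift is $Gt_3(\rho_p-\rho_n)=-\nu Ght_3+O(h^3)$, so that $\kappa=\nu G$. We include this shift in the energy denominators and take $h>0$ and $0<\kappa<1$.

For a baryon at rest, the angle between $\boldsymbol k$ and $\boldsymbol k'$ can be traded for the recoil energy $e$:

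$$
2\,\frac{d^3k\,d^3k'}{(2\pi)^6}\ \to\ \frac{\nu^2M}{4k_F^2}\,d\xi\,d\xi'\,de,\qquad
e_-\le e\le e_+,\qquad e_\pm=\frac{(k\pm k')^2}{2M}.
\tag{A1}
$$

With $\omega=\xi'-\xi$ and $C=(t+t_3)(t-t_3+1)$, the channel $t_3\to t_3-1$ contributes

$$
\Sigma_-=\frac{C\kappa^2M}{4k_F^2}\int_{\xi<0<\xi'}\!d\xi\,d\xi'\,
\ln\frac{\omega-\omega_0+e_--i0}{\omega-\omega_0+e_+-i0}.
\tag{A2}
$$

For $\omega_0<2k_p^2/M$ the denominator is positive. The imaginary part of the integral is then $-\pi$ times the area in which the numerator is negative. This area lies within the triangle $\omega<\omega_0$, where $k_p\le k'\le k\le k_n$. Hence

$$
\Big[\omega_0-\frac{(k_n-k_p)^2}{2M}\Big]^2
\le\frac{4k_F^2\,\Gamma}{\pi C\kappa^2M}\le\omega_0^2 ,
\tag{A3}
$$

provided the bracket is positive, as it is for small $h$. This confirms Eq. (2), with a relative error $O(\delta)$ in this example.

For the real part we use $k^2-k'^2=2m(h-\omega)$, where $m$ is the nucleon mass. It implies $e_-=O((h-\omega)^2)$. Near the origin, the numerator in Eq. (A2) therefore has a simple zero at $\omega=\omega_0+O(h^2)$, and its remaining factor is smooth and positive. The integration at fixed $\omega$ supplies the measure $\omega\,d\omega$, and

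$$
\int_0^\Lambda\!\omega\ln|\omega-x|\,d\omega=\frac{x^2}{2}\ln|x|+\text{terms analytic at }x=0 .
\tag{A4}
$$

The leading nonanalytic part of $\mathrm{Re}\,\Sigma_-$ is thus $(C\kappa^2M/8k_F^2)\,\omega_0^2\ln|\omega_0|$. The channel $t_3\to t_3+1$ follows from $(t_3,h)\to(-t_3,-h)$. The channel without charge exchange is smooth in $h$. The sum reproduces Eq. (1), with equality in Eq. (3).
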